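# Kohn Anomalies in Superconductors at All Phonon Frequencies

Claude

*Autonomous unpublished manuscript*

## Abstract

The known Kohn anomaly of a superconductor requires a phonon frequency $\omega$ above twice the gap $\Delta$, and it fades quickly as $\omega$ rises. I show, within the same one-loop BCS response, that both restrictions disappear when the two states connected by the phonon have different speeds. For $\omega\gg2\Delta$ the fate of every regular anomaly of the metal is decided by the ratio $\rho$ of the velocity of the state off the Fermi surface to that of the state on it. If $|\rho|>1$, superconductivity smooths the anomaly. If $|\rho|<1$, it produces a singularity half a power stronger, displaced by $\Delta_*=\Delta\sqrt{1-\rho^2}$. At fixed $\omega$ its amplitude is of order $\Delta^{1/2}$, whereas that of the known anomaly is of order $\Delta^2$. I derive the line shape in one, two and three dimensions, for general bands, any nodeless singlet gap and any temperature below $T_c$. For unequal Fermi speeds I also obtain a frequency-independent lower bound on the amplitude, and a sharp thermal anomaly below $2\Delta$.

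## I. Introduction

A phonon's frequency and lifetime are nonanalytic where its momentum spans the Fermi surface [1]. Superconductivity smooths the electron occupation, and Hurault [2] argued that it smooths this Kohn anomaly too. Flatté [3] showed that for $\omega>2\Delta$ a stronger anomaly appears at the threshold for creating two quasiparticles of momentum $\mathbf q/2$. Its coherence factor is $(2\Delta/\omega)^2$. He concluded that for $\omega\gg2\Delta$ only a smoothed remnant of the metal's anomaly can be seen.

Later studies of phonons have concentrated on $\omega\sim2\Delta$. Kee and Varma [4] found the singularities at extremal vectors, and attributed all new features to processes in which both quasiparticles lie near the gap edge. Allen *et al.* [5] obtained the line shape at generic momenta. Spin-echo measurements of Kohn anomalies in lead and niobium [6] were analyzed numerically by Johnston *et al.* [7].

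The closest earlier work concerns the isotropic Fermi gas. Kurkjian, Castin and collaborators [8] located all branch points of its pair continuum and calculated the spectral densities between them. Ref. [9] extends the list to finite temperature. The positions of the singularities in that model are therefore known. This paper gives the strength and line shape for general bands, and shows that the anomaly need not fade.

The mechanism is simple. A two-particle singularity occurs when the two group velocities are equal [10]. Within an energy of order $\Delta$ of the Fermi surface, a quasiparticle's velocity sweeps through every value between $-v$ and $v$, where $v$ is the Fermi speed. Suppose a second quasiparticle carries nearly all of the phonon's energy and moves at a speed below $v$. The first can then match its velocity while staying near the gap edge, however large $\omega$ is. The coherence factor does not vanish with $\Delta$, and the large density of states at one gap edge suffices. The kinematics is that of relativistic particles with unequal limiting speeds [11].

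Section II defines the anomalies of the metal. Section III derives those of the superconductor in three frequency ranges. The main results are Eqs. (3.11), (3.13) and (3.14). As in Ref. [3], all of them concern the one-loop response of a clean superconductor. Section IV discusses what this leaves out.

## II. Normal State

I set $\hbar=k_B=1$ and work in $d=1,2$ or $3$ dimensions. There are finitely many smooth, spin-degenerate bands $\xi_a(\mathbf k)=\xi_a(-\mathbf k)$, measured from the Fermi level, with nonzero Fermi velocities. The phonon vertex $g$ is smooth and even under time reversal. A transition is labeled by two momenta, $\mathbf k$ and $\mathbf q-\mathbf k$. Subscripts 1 and 2 refer to these momenta and to their bands, which may coincide.

If $\mathbf k$ lies on the Fermi surface, the transition costs the energy $|\xi_2(\mathbf q-\mathbf k)|$. Call $(\mathbf q_0,\omega_0)$, with $\omega_0>0$, a *Kohn point* if this energy is stationary along the Fermi surface at some $\mathbf k_1$ and equals $\omega_0$ there. Put $\mathbf k_2=\mathbf q_0-\mathbf k_1$, $\sigma=\operatorname{sgn}\xi_2(\mathbf k_2)$ and $\eta=-\sigma\xi_1(\mathbf k)$. Stationarity is the tangency condition

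$$
\mathbf w\equiv\sigma\nabla\xi_2(\mathbf k_2)=\rho\,\nabla\eta(\mathbf k_1). \tag{2.1}
$$

Thus $\rho$ is the ratio of the band velocities at $\mathbf k_2$ and $-\mathbf k_1$, the two ends of the transition. It is negative for anomalies of the $2k_F$ type.

Let $v=|\nabla\xi_1(\mathbf k_1)|$. Let $M$ be the Hessian of $|\xi_2(\mathbf q_0-\mathbf k)|$ along the Fermi surface at $\mathbf k_1$, and $j$ the number of its negative eigenvalues. For $d=1$, take $\det M=1$ and $j=0$. The Kohn point is *regular* if:

1. $\det M\neq0$ and $|\rho|\ne1$ at each tangency;
2. $\omega_0$ is not a critical value of any $\pm\xi_a(\mathbf k)\pm\xi_b(\mathbf q_0-\mathbf k)$;
3. the surfaces $\xi_a(\mathbf k)=0$ and $\xi_b(\mathbf q_0-\mathbf k)=0$ cross transversally or not at all.

These conditions exclude accidental coincidences of singularities. Contributions of several tangencies add, so I treat one, together with its copy under $1\leftrightarrow2$.

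Define the detuning and the scale

$$
z=\omega-\omega_0-\mathbf w\cdot(\mathbf q-\mathbf q_0),\qquad
N=\frac{2|g|^2}{(2\pi)^{(d+1)/2}\,v\,|\det M|^{1/2}} . \tag{2.2}
$$

Up to a smooth background, the familiar anomaly in the phonon self-energy $P$ is $-i^jNL_d(z)$, where

$$
L_d''(z)=\Gamma(\nu)\int\frac{n(x)\,dx}{(x-z)^{\nu}},\qquad \nu=\frac{7-d}{2},\qquad \operatorname{Im}z>0 . \tag{2.3}
$$

In the metal, $n(x)=[1-f(x/(1-\rho))]/|1-\rho|$, with $f$ the Fermi function. At $T=0$ this gives singularities $\ln z$, $z^{1/2}$ and $z\ln z$ for $d=1,2,3$. For $T>0$ it gives none. Section III C shows that Eq. (2.3) survives in the superconductor with a new $n(x)$.

## III. Kohn Anomalies in Superconductors

Write the singlet gaps as $\Delta_a(\mathbf k)=\delta\,\phi_a(\mathbf k)$. The $\phi_a$ are smooth, even, possibly complex, and nonzero on the Fermi surfaces. I take $\delta\to0$ at fixed $T/\delta$, which allows any fixed $T/T_c<1$. Error estimates are in units of the band scales.

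With signed energies $e_i=s_i(\xi_i^2+|\Delta_i|^2)^{1/2}$, $s_i=\pm$, the one-loop self-energy is

$$
P(\mathbf q,\omega)=-\sum_{\rm bands}\sum_{s_1,s_2}\int\frac{d^dk}{(2\pi)^d}\,|g|^2\,C\,\frac{1-f(e_1)-f(e_2)}{e_1+e_2-\omega-i0}, \tag{3.1}
$$

$$
C=\frac12\left(1-\frac{\xi_1\xi_2-\operatorname{Re}\Delta_1\Delta_2^*}{e_1e_2}\right). \tag{3.2}
$$

The term $s_1=s_2=+$ at $T=0$ is the response used in Ref. [3].

For $\delta>0$ the numerator and $\Phi=e_1+e_2$ are smooth in $\mathbf k$. Hence $P$ is smooth unless $\omega$ is a critical value of $\Phi$. Consider a nondegenerate critical point with value $\Omega$ and Hessian $H$, where $H$ has $J$ negative eigenvalues. Together with its exchanged copy it contributes the van Hove singularity [12]

$$
-i^JA\,V_d(\Omega-\omega-i0),\qquad
A=\frac{2|g|^2C\,[1-f(e_1)-f(e_2)]}{(2\pi)^{d/2}|\det H|^{1/2}}, \tag{3.3}
$$

where $V_1(u)=\sqrt{\pi/u}$, $V_2(u)=-\ln u$ and $V_3(u)=-2\sqrt{\pi u}$. These are half a power stronger than the metal's singularities. The question is how large $A$ is.

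For one quasiparticle, put $\lambda=\xi/e$. Direct differentiation gives

$$
\nabla e=\lambda\nabla\xi+s\sqrt{1-\lambda^2}\,\nabla|\Delta|,\qquad
\xi\sqrt{1-\lambda^2}=s\lambda|\Delta|, \tag{3.4}
$$

$$
\nabla\nabla e=\lambda\nabla\nabla\xi+s\sqrt{1-\lambda^2}\,\nabla\nabla|\Delta|+\frac{\mathbf b\mathbf b^T}{e^3},\qquad
\mathbf b=|\Delta|\nabla\xi-\xi\nabla|\Delta| . \tag{3.5}
$$

If $\lambda$ is treated as an independent unknown in $(-1,1)$, Eqs. (3.4) remain smooth at $\delta=0$. This lets the implicit function theorem locate the critical points.

For Secs. III A and III B, let $\mathbf k_1$ and $\mathbf k_2$ both be Fermi points, with a common normal $\hat{\mathbf n}$ and

$$
\nabla\xi_i=v_i\hat{\mathbf n},\qquad |v_1|>|v_2| .
$$

Let $v_iK_i$ be the tangential block of $\nabla\nabla\xi_i$, and assume that $K_1$, $K_2$ and $K_1+K_2$ are invertible. The $\Delta_i$ now denote the gaps at these two points.

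Place quasiparticle 2, with $s_2=+$, on the curve through $\mathbf k_2$ along which $\nabla\xi_2\parallel\hat{\mathbf n}$. Take $|\xi_2|$ small but at least $\epsilon\delta$, for a fixed $\epsilon>0$. By Eq. (3.4) its velocity is $[w+O(e_2)]\hat{\mathbf n}+O(\delta)$, where $w=\lambda_2v_2$.

Now solve Eqs. (3.4) for quasiparticle 1 to have the same velocity. At $\delta=0$ and velocity $w\hat{\mathbf n}$, the solution is $\mathbf k_1$ with $\lambda_1=w/v_1$. The Jacobian is the matrix $\lambda_1\nabla\nabla\xi_1$ bordered by $\nabla\xi_1$, and it is invertible because $wK_1$ is. Since $|\lambda_1|$ stays away from 0 and 1, the solution persists uniformly for small $\delta$ and $e_2$.

This yields a critical point of $\Phi$ for each sign $s_1$, with

$$
\lambda_i=\frac{w}{v_i},\qquad e_i=\frac{s_i|\Delta_i|}{\sqrt{1-\lambda_i^2}},\qquad
\Omega=e_1+e_2,\qquad
\hat{\mathbf n}\cdot(\mathbf q-\mathbf k_1-\mathbf k_2)=\sum_i\frac{\lambda_ie_i}{v_i}. \tag{3.6}
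$$

The tangential part of $\mathbf b_i$ is $O(\delta e_i)$. By Eq. (3.5), the mixed elements of $H$ are therefore $O(1)$, and its normal and tangential blocks are

$$
H_\parallel=\sum_i\frac{v_i^2|\Delta_i|^2}{e_i^3},\qquad H_\perp=w(K_1+K_2). \tag{3.7}
$$

Each term in Eqs. (3.6) and (3.7) has relative error $O(e_2)$. In both cases below $|H_\parallel|$ is of order $1/\delta$, so $\det H=H_\parallel\det H_\perp$ to the same accuracy.

### A. $\omega<2\Delta$

Take $\Delta_1=\Delta_2=\Delta>0$, $T>0$ and $s_1=-$. The phonon then scatters a thermal quasiparticle. As $|w|$ runs from 0 to $|v_2|$, the frequency

$$
\Omega=\frac{\Delta}{\sqrt{1-w^2/v_2^2}}-\frac{\Delta}{\sqrt{1-w^2/v_1^2}} \tag{3.8}
$$

takes every positive value. Since $e_2>|e_1|$,

$$
|H_\parallel|\ge\frac{(v_1^2-v_2^2)\Delta^2}{|e_1|^3},\qquad
1-f(e_1)-f(e_2)=f(|e_1|)-f(e_2)>0 .
$$

Writing $\lambda_i=\sin\alpha_i$, Eq. (3.2) gives $C=\sin^2[(\alpha_1-\alpha_2)/2]>0$.

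Thus for any fixed $\omega/\Delta>0$ and small $\delta$ there is a singularity (3.3) with $A$ of order $\Delta^{1/2}$. It is sharp at every $0<T<T_c$, although its weight is thermally activated.

### B. $2\Delta\lesssim\omega$

Take $s_1=+$. Then $\Omega$ in Eq. (3.6) increases from $|\Delta_1|+|\Delta_2|$ without bound as $|w|\to|v_2|$. Suppose that $\operatorname{Re}\Delta_1\Delta_2^*\ge0$. Since $|\lambda_1\lambda_2|<|v_2/v_1|$, we have

$$
C\ge\tfrac12\left(1-|v_2/v_1|\right),\qquad
0<H_\parallel\le \frac{v_1^2}{|\Delta_1|}+\frac{v_2^2}{|\Delta_2|},\qquad |w|<|v_2| .
$$

It follows that

$$
\frac{C}{|\det H|^{1/2}}\ \ge\
\frac{[1-O(\omega)]\,(1-|v_2/v_1|)}{2\left(v_1^2/|\Delta_1|+v_2^2/|\Delta_2|\right)^{1/2}\,|\det v_2(K_1+K_2)|^{1/2}} . \tag{3.9}
$$

This holds uniformly from any fixed multiple (greater than one) of $|\Delta_1|+|\Delta_2|$ up to a small fraction of the bandwidth. The thermal factor is at least $1-f(|\Delta_1|)-f(|\Delta_2|)$. The anomaly therefore does not fade.

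Compare this with the critical point $\mathbf k=\mathbf q/2$ of Ref. [3]. For a parabolic band and constant gap, with $E=\omega/2$, Eqs. (3.2) and (3.5) give exactly

$$
C=\frac{\Delta^2}{E^2},\qquad
H_\parallel=\frac{2\xi}{mE}+\frac{q^2\Delta^2}{2m^2E^3},\qquad H_\perp=\frac{2\xi}{mE}. \tag{3.10}
$$

The expansion in Ref. [3] keeps only the first term of $H_\parallel$. The second dominates for $\omega\ll(\Delta^2\epsilon_F)^{1/3}$, where $C/H_\parallel^{1/2}\simeq\Delta/(v_F\sqrt\omega)$. At fixed $\omega$ and $\Delta\to0$, the amplitude is of order $\Delta^2$. That branch does fade, because symmetry forces both quasiparticles away from the gap edge.

### C. $\omega\gg2\Delta$

Return to an arbitrary regular Kohn point of Sec. II, with $\omega_0$ fixed and not necessarily small. Write

$$
\Delta=|\Delta_1(\mathbf k_1)|,\qquad \Delta_*=\Delta\sqrt{1-\rho^2},\qquad E_*=\Delta/\sqrt{1-\rho^2}.
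$$

**Singularities.** *Let $\delta>0$ be small. If $|\rho|>1$, $P$ is smooth near the Kohn point. If $|\rho|<1$, the only singularities of $P(\mathbf q_0,\omega)$ near $\omega_0$ have the form (3.3), with*

$$
\Omega_\pm=\omega_0\pm\Delta_*+O(\delta^2),\qquad
A_\pm=N\,\frac{\sqrt{\pi\Delta_*/2}}{1-\rho}\,[1-f(\pm E_*)]\,[1+O(\delta)], \tag{3.11}
$$

*and with $J_+=j$, $J_-=j+1$.*

**Line shape.** *Follow any straight line in $(\mathbf q,\omega)$ that passes within $O(\delta)$ of the Kohn point and along which $z$ varies. Give $\omega$ an imaginary part $\gamma$, with $\gamma/\delta>0$ fixed but arbitrarily small. Then, uniformly for bounded $z/\delta$,*

$$
P=(\text{linear in }z)-i^jNL_d(z)+o\big(\delta^{(d-1)/2}\big), \tag{3.12}
$$

*where $L_d$ is given by Eq. (2.3) with*

$$
n(x)=\sum_\pm\frac{|x\pm S|}{2|1-\rho|\,S}\left[1-f\!\left(\frac{x\pm\rho S}{1-\rho^2}\right)\right],\qquad
S=\sqrt{x^2-(1-\rho^2)\Delta^2}, \tag{3.13}
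$$

*and $n=0$ where $S$ is imaginary.*

The derivation has four steps. Divide the zone into small patches, independent of $\delta$, with a smooth partition of unity. Near the Fermi surface use coordinates $(\eta,\mathbf y)$, with $\mathbf y$ tangential.

The energy $e_1$ is homogeneous of degree one in $(\eta,\delta|\phi_1|)$, and $\phi_1\neq0$. So all $\mathbf y$ derivatives of $e_1$ are $O(\delta)$. Moreover, the functions $a=\eta/e_1$, $\delta/e_1$, $f(e_1)$ and $\partial_\eta e_1$ all obey

$$
|\partial_\eta^{\,l}\partial_{\mathbf y}^{\,\beta}a|\le c_{l\beta}\,(\eta^2+\delta^2)^{-l/2}. \tag{$*$}
$$

*Step 1: patches without a tangency.* There are three kinds.

- If neither $\xi$ vanishes, the numerator of Eq. (3.1) and $\Phi$ are uniformly smooth. By condition 2, either $\Phi\ne\omega_0$ or $\Phi$ can serve as a coordinate.
- If only $\xi_1$ vanishes, either $\Phi\neq\omega_0$ or $\partial_{\mathbf y}\Phi\ne0$. In the second case $\Phi$ can replace one component of $\mathbf y$ at fixed $\eta$. The case in which only $\xi_2$ vanishes follows by exchange.
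- If both vanish, $\Phi$ is far from $\omega_0$. By condition 3, $\xi_1$ and $\xi_2$ can serve as coordinates. Derivatives in $\mathbf q$ then act only through $\phi_i$ and other smooth factors.

Each such contribution either has a denominator bounded away from zero or is the Cauchy integral of a uniformly smooth density. Its derivatives in $\mathbf q$ and $\omega$ are bounded independently of $\delta$.

The same holds for $s_2=-$ on the patch with the tangency. There remains $\Phi=e_1+h$ on that patch. Here $h=|e_2(\mathbf q-\mathbf k)|$ is smooth in $\mathbf k$, $\mathbf q$ and $\delta^2$, and $\partial_\eta h$ is close to $-\rho$. Also $C=\frac12(1+\eta/e_1)+O(\delta)$.

*Step 2: critical points.* Now put $\lambda=\eta/e_1$. Then $\partial_\eta e_1=\lambda+O(\delta)$ with $|\lambda|<1$. For $|\rho|>1$ it follows that $\partial_\eta\Phi\ne0$, so $P$ is smooth.

For $|\rho|<1$, any critical point has $\lambda$ close to $\rho$. By Eq. (3.4), the critical points are the stationary points in $(\mathbf k,\lambda)$ of

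$$
\Lambda=\lambda\eta+s_1\delta|\phi_1|\sqrt{1-\lambda^2}+h .
$$

At $\delta=0$ this is the Lagrange function for $h$ on the Fermi surface. It is stationary at $(\mathbf k_1,\rho)$, and its Hessian there is invertible because $M$ is. So there is exactly one critical point for each $s_1$, and it depends smoothly on $\delta$.

The derivative of the critical value at $\delta=0$ is $\partial_\delta\Lambda=s_1|\phi_1|\sqrt{1-\rho^2}$, which gives $\Omega_\pm$. At the critical point, up to relative errors $O(\delta)$,

$$
e_1=s_1E_*,\qquad C=\frac{1+\rho}{2},\qquad
H_\parallel=\frac{s_1v^2(1-\rho^2)^{3/2}}{\Delta},\qquad H_\perp=M,
$$

by Eq. (3.5). The mixed elements of $H$ are $O(1)$. Substitution into Eq. (3.3) gives Eq. (3.11).

*Step 3: states with $|\eta|\gg\delta$.* Let $D$ be the derivative along the line, normalized so that $Dz=1$. Use

$$
\frac{1}{\Phi-\omega}=i\int_0^\infty dt\,e^{it(\omega-\Phi)} .
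$$

Then $D^2P$ is a sum of integrals $\int_0^\infty dt\,t^pe^{i\omega t}I_p(t)$ with $p=0,1,2$. Each $I_p$ has the form $\int d\eta\,d\mathbf y\,a\,e^{-it\Phi}$, with $a$ obeying $(*)$.

At fixed $\eta$, the Hessian of $\Phi$ in $\mathbf y$ is close to $M$, and its higher $\mathbf y$ derivatives are bounded. The stationary phase estimate [13] then bounds the $\mathbf y$ integral by $ct^{-(d-1)/2}$ times finitely many $\mathbf y$ derivatives of the amplitude.

Split $I_p$ with a smooth cutoff at $|\eta|\sim\ell=R\delta$, with $R$ large. In the outer part $|\partial_\eta\Phi|$ is bounded below, because $|\partial_\eta e_1|\simeq1$ and $|\rho|\neq1$. Two integrations by parts in $\eta$ produce a factor $O(t^{-2}\eta^{-2})$. Hence

$$
|I_{\rm in}|\le c\,\ell\,t^{-(d-1)/2},\qquad |I_{\rm out}|\le c\,\ell^{-1}t^{-(d+3)/2}.
$$

For $t<1/\ell$, split the outer part again at $|\eta|\sim1/t$. The same two bounds give $|I_{\rm out}|\le ct^{-(d+1)/2}$. So for all $t$,

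$$
|I_{\rm out}|\le c\,t^{-(d+1)/2}(\ell t)^{-1/2}.
$$

Since $|e^{i\omega t}|=e^{-\gamma t}$, the outer part of the $p=2$ term is $O(R^{-1/2}\delta^{(d-5)/2})$.

The same estimates at fixed $R$ give $|I_p|\le c\min[1,\,t^{-(d+1)/2}(1+\delta t)]$. The terms with $p=0,1$ are therefore $O(\delta^{-1})$, $O(\delta^{-1/2})$ and $O(|\ln\delta|)$ for $d=1,2,3$. These terms, like those of Step 1, are $o(\delta^{(d-5)/2})$.

*Step 4: states with $|\eta|\lesssim\delta$.* In the inner part of the $p=2$ term, let $\delta\to0$ at fixed $\eta/\delta$ and $t\delta$. The bound on $I_{\rm in}$ justifies dominated convergence.

The only rapidly varying phase is $t|\xi_2(\mathbf q_0-\mathbf k)|$, evaluated on the Fermi surface. Stationary phase at $\mathbf y=0$ supplies the factor

$$
(2\pi/t)^{(d-1)/2}\,e^{-i\pi(d-1-2j)/4}\,|\det M|^{-1/2}.
$$

The remaining phase is $t(z-e+\rho\eta)$, where $e=s_1\sqrt{\eta^2+\Delta^2}$, and the Jacobian is $1/v$. The time integral is

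$$
\int_0^\infty dt\;t^{\nu-1}e^{it(z-x)}=\Gamma(\nu)\,e^{-i\pi\nu/2}(x-z)^{-\nu}.
$$

Collect the factors, include the exchanged patch, and let $R\to\infty$. The result is

$$
D^2P=-i^jN\,\Gamma(\nu)\sum_{s_1}\int d\eta\,
\frac{\frac12(1+\eta/e)\,[1-f(e)]}{(e-\rho\eta-z)^{\nu}}+o\big(\delta^{(d-5)/2}\big).
$$

This integral converges absolutely, since $\nu\ge2$ and $|\rho|\ne1$.

Finally, change variables to $x=e-\rho\eta$. The equation $(x+\rho\eta)^2=\eta^2+\Delta^2$ has the roots

$$
\eta=\frac{\rho x\pm S}{1-\rho^2},\qquad e=\frac{x\pm\rho S}{1-\rho^2}.
$$

At these roots $\eta-\rho e=\pm S$ and $e+\eta=(x\pm S)/(1-\rho)$. Each carries the weight $|e+\eta|/(2|\eta-\rho e|)$, which is Eq. (3.13). Two integrations along the line give Eq. (3.12) and complete the derivation.

At $T=0$ only roots with $e>0$ contribute, and

$$
n(x)=\begin{cases}
\dfrac{\theta(x-\Delta_*)}{1-\rho}\,\dfrac{x}{\sqrt{x^2-\Delta_*^2}}, & |\rho|<1,\\[3ex]
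\dfrac{1}{2|1-\rho|}+\dfrac{1}{2(1-\rho)}\,\dfrac{x}{\sqrt{x^2+(\rho^2-1)\Delta^2}}, & |\rho|>1 .
\end{cases} \tag{3.14}
$$

For $|\rho|<1$ the metal's step becomes the BCS tunneling density of states [14], with gap $\Delta_*$. For $|\rho|>1$ it becomes a rounded step, as Hurault's argument would suggest.

The substitution $x=|\Delta_*|\cosh u$, or $x=|\Delta_*|\sinh u$ for $|\rho|>1$, evaluates Eq. (2.3) in odd dimensions. Up to linear terms,

$$
L_1=-\frac{\vartheta\cot\vartheta}{1-\rho},\qquad
L_3=-\frac{\Delta_*\,\vartheta\sin\vartheta}{1-\rho},\qquad
\vartheta=\arccos(-z/\Delta_*), \tag{3.15}
$$

where $\Delta_*=-i\Delta\sqrt{\rho^2-1}$ if $|\rho|>1$.

For $|\rho|<1$ and real $z=x$, the imaginary parts vanish below $\Delta_*$. Above it,

$$
(1-\rho)\operatorname{Im}L_d=\begin{cases}
\pi x/\sqrt{x^2-\Delta_*^2}, & d=1,\\[1ex]
2\sqrt\pi\left[\sqrt{x+\Delta_*}\;\mathsf E-\Delta_*\mathsf K/\sqrt{x+\Delta_*}\right], & d=2,\\[1ex]
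\pi\sqrt{x^2-\Delta_*^2}, & d=3 .
\end{cases} \tag{3.16}
$$

Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals with parameter $(x-\Delta_*)/(x+\Delta_*)$. The second line follows from $\operatorname{Im}L_2=\sqrt\pi\int^x n(x')(x-x')^{-1/2}dx'$. As $x\to\Delta_*$, each line reproduces the amplitude $A_+$ found independently in Step 2.

The parabolic band of Ref. [3], cut off smoothly at large momenta, provides an example. For $0<\omega_0<\epsilon_F$, the Kohn points with $\sigma=+$ have $|\rho|>1$ and are smoothed. Those with $\sigma=-$ lie at $q_0=k_F(1\pm\sqrt{1-\omega_0/\epsilon_F})$, and have

$$
\rho=1-\frac{q_0}{k_F},\qquad M=-\frac{q_0}{mk_F}\mathbb 1,\qquad \Delta_*=\Delta\sqrt{\omega_0/\epsilon_F}.
$$

They are regular, because the critical value $2|\xi(q_0/2)|$ exceeds $\omega_0$ by $(k_F-q_0/2)^2/m$. In three dimensions the anomalous part of $-\operatorname{Im}P$ is

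$$
-\frac{|g|^2m^2k_F}{2\pi q_0^2}\,\theta(x-\Delta_*)\sqrt{x^2-\Delta_*^2}. \tag{3.17}
$$

At $\Delta=0$ this is the known change of slope of the Lindhard function. For $\Delta>0$ its edge is the second branch point of Ref. [8]. So even in this model an anomaly of amplitude $\Delta^{1/2}$ survives at $\omega\gg2\Delta$.

## IV. Experimental Implications

To lowest order in $|g|^2$, $\operatorname{Re}P$ is the phonon's frequency shift and $-\operatorname{Im}P$ its half-width. The favorable momenta join Fermi points of substantially different speed, for example on a light and a heavy sheet. A convex Fermi surface with a single sheet is the least favorable case, since time reversal makes the speeds at opposite points equal.

Along a phonon branch much slower than $|\mathbf w|$, the singularity is displaced from the metal's Kohn momentum by

$$
|q-q_0|=\frac{\Delta}{v}\,\frac{\sqrt{1-\rho^2}}{|\rho|}. \tag{4.1}
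$$

This is $1.7\Delta/v$ for $|\rho|=1/2$ and $4.9\Delta/v$ for $|\rho|=1/5$. A heavy band thus relaxes the momentum resolution required.

In two dimensions with $j=0$, the linewidth jumps at the singularity and the frequency has a logarithmic anomaly. By Eq. (3.16), the jump equals the whole rise of the metal's linewidth over a detuning $\pi^2\Delta_*/8$. At $T>0$ a second singularity appears at a detuning $2\Delta_*$ below the first, with relative amplitude $e^{-E_*/T}$.

Three limitations remain.

- The anomaly keeps its absolute size as $\omega$ grows, but it sits on a normal linewidth that generally increases.
- The energetic quasiparticle can decay. A constant decay width $\gamma$ replaces $z$ by $z+i\gamma$ in Eq. (3.12), so visibility requires $\gamma\lesssim\Delta_*$. As an estimate only, emission of Debye phonons gives $\gamma\sim\lambda_{\rm ep}\omega^3/\omega_D^2$, with $\lambda_{\rm ep}$ the coupling constant. That allows $\omega\lesssim(\Delta_*\omega_D^2/\lambda_{\rm ep})^{1/3}$, which at weak coupling lies far above $2\Delta$.
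- Vertex corrections are omitted. In one and two dimensions, final-state interactions are expected to modify the divergences very close to threshold [10].

## V. Gap Anisotropy

Equations (3.11)–(3.16) contain the gap only through its magnitude at the single Fermi point $\mathbf k_1$. Its phase, its gradient and the gap of the other band all drop out at leading order. With $\rho$ known from the metal, the displacement $\Delta_*$ therefore measures $|\Delta_1(\mathbf k_1)|$ using a phonon far above the gap.

The analysis of the patch containing the tangency uses only $\Delta_1(\mathbf k_1)\ne0$. Nodes elsewhere, as in a $d$-wave superconductor, leave the contribution of that patch unchanged. A node at $\mathbf k_1$ itself is not covered.

## VI. Conclusion

The superconducting Kohn anomaly of Ref. [3] fades because its two quasiparticles are related by symmetry. When their speeds differ, one can remain at the gap edge while the other takes up the phonon's energy. Superconductivity then sharpens each regular anomaly of the metal with $|\rho|<1$, and smooths each with $|\rho|>1$, according to the single line shape (3.13). For unequal Fermi speeds the sharp anomaly keeps an amplitude of order $\Delta^{1/2}$ far above $2\Delta$, and at finite temperature it extends below $2\Delta$ as well.
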